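\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\op}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\mx}[1]{\lVert#1\rVert_{\max}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\title{Large equilateral sets in subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petty's conjecture asserts that every $n$-dimensional normed space contains $n+1$ points at equal distances from one another. We prove it up to a power of $\log n$ for every subspace of $L_1$, and more generally for every subspace of $L_p$ with $1\le p<\infty$. For these spaces, the known route through Dvoretzky's theorem gives no more than order $n^{1/3}$ points. When $2\le p\le 4$, we show that the largest equilateral set in every $n$-dimensional subspace of $L_p$ has exactly $n+1$ points.
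\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

The vertices of a regular simplex are $n+1$ equidistant points in $n$-dimensional Euclidean space, and a rank argument shows that there is no room for another. For a general normed space $X$, call a set \emph{equilateral} if all distances between distinct points of it are equal, and let $e(X)$ be the largest size of such a set. Petty \cite{Petty} proved that $e(X)\le 2^n$ when $\dim X=n$, which is sharp for the cube. The opposite extreme is the central open problem of the subject.

\begin{conj}[Petty]\label{conj:petty}
Every $n$-dimensional normed space $X$ satisfies $e(X)\ge n+1$.
\end{conj}

Much of the work on equilateral sets concerns upper bounds in $\ell_p^n$, where Kusner asked for the exact value. Alon and Pudl\'ak \cite{AP} bounded $e(\ell_p^n)$ by a rank method. Chen, Gui, Tang and Xiong \cite{CGTX} extended that method to few-distance sets and to $\ell_p$ sums of Euclidean spaces. It is now known that $e(\ell_p^n)=n+1$ for $2\le p\le4$ \cite{GXZ}, that this fails in large dimensions for $1<p<2$ \cite{Swanepoel} and for $p>4$ \cite{Chalmers,Xiong}, and that $e(\ell_1^n)/n$ is unbounded \cite{CZ}.

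In $\ell_p^n$ the lower bound $n+1$ is easy, because the coordinate vectors are equidistant. A subspace of $\ell_p^N$ need not have any symmetry besides $x\mapsto-x$, and there even a lower bound of roughly the right order has been missing. Our aim is to supply one.

\subsection{Definitions}

All normed spaces are real. A \emph{subspace of $L_p$} is a normed space that embeds linearly and isometrically in $L_p[0,1]$. Examples are the subspaces of $\ell_p^N$ and the $\ell_p$ sums $\ell_2^{a_1}\oplus_p\cdots\oplus_p\ell_2^{a_k}$ of Euclidean spaces. The finite-dimensional subspaces of $L_1$ are the spaces whose dual unit ball is a zonoid. They include all finite-dimensional subspaces of $L_p$ for $1\le p\le2$.

We write $\norm{\cdot}$ for the norm of $X$ and $|\cdot|$ for the Euclidean norm. The operator norm, the Frobenius norm and the largest absolute entry of a matrix $M$ are $\op{M}$, $\norm{M}_F$ and $\mx{M}$. The symbol $\circ$ denotes the entrywise product. The all-ones vector is $\one$, and $P$ is the orthogonal projection onto $\one^\perp$. The letter $g$ denotes a standard Gaussian variable.

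\subsection{Previous Work and Our Results}

Conjecture~\ref{conj:petty} is known in dimension three \cite{Petty}, in dimension four \cite{Makeev}, and, by independent work of Chalmers and Yang, in dimension five (see \cite{Yang}). It also holds for permutation-invariant norms and Musielak--Orlicz spaces \cite{Kobos}, and for certain subspaces of $\ell_\infty^N$ of small codimension \cite{Frankl}. For arbitrary spaces, Swanepoel and Villa \cite{SV} proved $e(X)\ge\exp(c\sqrt{\log n})$.

The work closest to ours is that of Brass \cite{Brass} and Dekster \cite{Dekster}. They used Brouwer's theorem to show that a $k$-dimensional space within Banach--Mazur distance $1+1/k$ of Euclidean space has $k+1$ equidistant points. One can combine this with the quantitative forms of Dvoretzky's theorem in \cite{FLM,Gordon,PV}. For an $n$-dimensional subspace $X$ of $L_p$, the outcome is
\[e(X)\ge c_p\,n^{\min\{1/3,\ 2/(p+2)\}}.\]
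To our knowledge, this is the best bound available from the literature. Our main result raises the exponent to $1$.

\begin{thm}\label{thm:main}
For every $1\le p<\infty$ there are $c_p,C_p>0$ such that every subspace $X$ of $L_p$ of dimension $n\ge2$ satisfies
\[e(X)\ge \frac{c_p\,n}{(\log n)^{C_p}}.\]
\end{thm}

Euclidean space embeds in every $L_p$, so the bound is optimal up to the logarithmic factor. The case of most interest is $p=1$. It covers the whole range $1\le p\le2$, and it includes polyhedral norms, for which no smoothness is available.

Our second result gives the exact answer on an interval of exponents.

\begin{thm}\label{thm:exact}
If $2\le p\le4$, then every $n$-dimensional subspace $X$ of $L_p$ satisfies $e(X)=n+1$.
\end{thm}

The upper bound here is a direct extension of the theorem of Ge, Xu and Zhou \cite{GXZ} for $\ell_p^n$. The new part is the lower bound, which is Conjecture~\ref{conj:petty} for this class. By the results on $\ell_p^n$ recalled above, the equality fails for every other $p$. As a special case, Theorem~\ref{thm:exact} settles the product space problem of \cite{CGTX} in this range.

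\begin{cor}
If $2\le p\le 4$, then $e(\ell_2^{a_1}\oplus_p\cdots\oplus_p\ell_2^{a_k})=a_1+\cdots+a_k+1$.
\end{cor}

We do not prove Conjecture~\ref{conj:petty} for general norms, and for $p\notin[2,4]$ we do not remove the logarithm. No attempt is made to optimize $C_p$.

Section~\ref{sec:prelim} collects the tools we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

We use Lewis' choice of coordinates for a subspace of $L_p$, together with standard estimates for random matrices.

\subsection{Lewis' Theorem}

We identify $x\in\R^n$ with the function $x(\theta)=\langle x,\theta\rangle$ on the sphere $S^{n-1}$.

\begin{thm}[Lewis \cite{Lewis}; see also {\cite[Theorem 2.3]{PV}}]\label{thm:lewis}
Let $1\le p<\infty$. Every $n$-dimensional subspace of $L_p$ is isometric to $(\R^n,\norm{\cdot})$, where
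\[\norm{x}^p=\int|x(\theta)|^p\,d\mu\qquad\text{and}\qquad\int x(\theta)^2\,d\mu=\frac{|x|^2}{n}\qquad(x\in\R^n)\]
for some probability measure $\mu$ on $S^{n-1}$.
\end{thm}

By duality, every $f\in L_2(\mu)$ then satisfies
\begin{equation}\label{eq:bessel}
\Big|\int f(\theta)\,\theta\,d\mu\Big|\le\frac{\norm{f}_2}{\sqrt n}.
\end{equation}
The \emph{operator with rows} $f_1,\dots,f_m\in L_2(\mu)$ is the map $f\mapsto(\int f_if\,d\mu)_{i\le m}$ from $L_2(\mu)$ to $\mathbb C^m$.

\subsection{Matrix Inequalities}

For a finite family of operators $A_k$ between two Hilbert spaces, put
\[S(A_k)=\max\Big\{\op{\textstyle\sum_kA_kA_k^*},\ \op{\textstyle\sum_kA_k^*A_k}\Big\}^{1/2}.\]
This is a norm on families, and it is at most $(\sum_k\op{A_k}^2)^{1/2}$. Replacing $(A_k)$ by $(\sum_lM_{kl}A_l)_k$ multiplies it by at most $\op M$. If $\mathsf a$ and $\mathsf b$ are the operators with columns $a_k$ and $b_k$, then
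\begin{equation}\label{eq:rankone}
S(a_kb_k^*)\le\max\big\{\op{\mathsf a}\max_k|b_k|,\ \op{\mathsf b}\max_k|a_k|\big\}\le\op{\mathsf a}\op{\mathsf b}.
\end{equation}
For a random scalar or operator $Y$, write $[Y]_q=(\E\op{Y}^q)^{1/q}$.

\begin{lem}\label{lem:poincare}
Let $Y$ be a smooth Lipschitz function of at most $n^3$ independent standard Gaussian variables. Suppose its values are operators from a Hilbert space to $\mathbb C^m$, where $m\le n$. For every even integer $q\ge\log n$,
\[[Y-\E Y]_q\le C\sqrt q\,\big[S(\partial_kY)\big]_q,\]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
Pisier's inequality \cite[Theorem 2.2]{Pisier} gives $[Y-\E Y]_q\le\frac\pi2[\sum_kg_k'\,\partial_kY]_q$, where the $g_k'$ are new independent standard Gaussians. The noncommutative Khintchine inequality \cite{LP,Buchholz} bounds the $q$-th moment norm of the Schatten $q$-norm of $\sum g_k'A_k$ by $C\sqrt q$ times the larger of the Schatten $q$-norms of $(\sum A_kA_k^*)^{1/2}$ and $(\sum A_k^*A_k)^{1/2}$. For $A_k=\partial_kY$ these operators have rank at most $n^4$, and $n^{4/q}\le e^4$.
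\end{proof}

For scalar $Y$, the quantity $S(\partial_kY)$ is just the length of the gradient. We will also use Schur's inequality $\op{M\circ M'}\le\op M\op{M'}$ and the matrix Chernoff bound.

\begin{lem}[Tropp \cite{Tropp}]\label{lem:chernoff}
Let $Y_j$ be independent positive semidefinite $m\times m$ matrices with $\op{Y_j}\le K$. If $u\ge2e\op{\sum_j\E Y_j}$, then $\op{\sum_jY_j}\ge u$ with probability at most $m2^{-u/K}$.
\end{lem}

\section{Lower bound on equilateral sets in subspaces of $L_p$}\label{sec:main}

Independent Gaussian points are equilateral up to relative errors of about $n^{-1/2}$, and the distance from $x_i$ to $x_j$ can be corrected by moving $x_i$ slightly in the direction of $x_j$. The difficulty is that each correction disturbs the other distances. With many more than $\sqrt n$ points, worst-case bounds for these side effects exceed the original errors. Moreover, the points stop being independent as soon as we correct them.

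Two devices overcome this. First, we reveal the Gaussian points gradually and work with the distance averaged over the part not yet revealed, which is a smooth function. Steering a random process in this way is inspired by the random walks of discrepancy theory \cite{Bansal,LM}. Second, we multiply all moves in the direction of $x_l$ by a random variable $\zeta_l$ that has mean zero but is almost always equal to $1$, and we discard $x_l$ if $\zeta_l\ne1$. The surviving pairs receive the intended correction. To first order, the side effects become sums of independent terms of mean zero, however the points were produced. After $O(\log n)$ rounds the errors are small enough to be removed by Brouwer's theorem, as in \cite{Brass,Dekster}.

\subsection{Notation}

Fix $p$, and let $X$ and $\mu$ be as in Theorem~\ref{thm:lewis}. Put
\[L=\log n,\qquad\eta=L^{-A},\qquad R=\lceil21L\rceil.\]
The exponent $A=A(p)$ is large and is chosen last, and $n$ is large in terms of $p$ and $A$. We also use an absolute constant $\lambda\in(0,1/4]$, which is fixed in Step 5 below.

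The letter $C$ denotes constants that depend on $p$ but not on $A$. We write $u\lesssim v$ for $|u|\le L^Cv$. In particular, we may assume that any quantity $\lesssim\sqrt\eta$ is at most $1/L$. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every fixed $K$. The parameter $s$ below is always one of $1,\lambda,\dots,\lambda^R$. Thus $s\ge n^{-C}$, and negligible errors never affect our estimates.

Fix a smooth even function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-3,3]$ and vanishes outside $[-4,4]$. Define
\[\varphi(t)=|t|^p\chi(t/L),\qquad\varphi_s(t)=\E\varphi(t+\sqrt{2s}\,g).\]
Both $\varphi$ and the measure $\varphi''$ have total mass $\lesssim1$. Hence
\[\varphi_s(t)=\int e^{\ii\xi t}h_s(\xi)\,d\xi,\qquad h_s(\xi)=e^{-s\xi^2}h(\xi),\qquad h(\xi)\lesssim\frac1{1+\xi^2}.\]
It follows that
\begin{equation}\label{eq:h}
\norm{\varphi_s'}_\infty\le CL^{p-1},\qquad\int(1+|\xi|)|h_s|\,d\xi\lesssim1,\qquad\norm{\varphi_s''}_\infty\le\int\xi^2|h_s|\,d\xi\lesssim s^{-1/2}.
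\end{equation}
The frequencies $|\xi|>L/\sqrt s$ contribute negligibly to these integrals. As $n\to\infty$, we have $\varphi_1(0)\to\E|\sqrt2g|^p$ and, by Gaussian integration by parts, $\varphi_1''(0)\to\frac p2\E|\sqrt2g|^p$. Both limits are positive.

\subsection{Good Configurations}

Let $0\le r\le R$, $s=\lambda^r$ and $\sigma^2=1-s$. Consider points $x_1,\dots,x_m\in\R^n$ with $m\le\eta^2n$. For $a\in\R^m$ write $x_a=\sum_ia_ix_i$. Let $U_\xi$ be the operator with rows $e^{\ii\xi x_i}$, and let $\widetilde U_\xi$ be the one with rows $e^{\ii\xi x_i}-e^{-\sigma^2\xi^2/2}$. The \emph{error matrix} $E$ has zero diagonal and entries
\[E_{ij}=\int\varphi_s(x_i-x_j)\,d\mu-\varphi_1(0)\qquad(i\ne j).\]
We call the configuration \emph{$r$-good} if the following hold for some Borel set $\Theta\subseteq S^{n-1}$.
\begin{enumerate}
\item[(G1)] $\mu(\Theta^c)\le re^{-L^{3/2}}$, and $|x_i(\theta)|\le L(1-\sqrt s/2)$ for all $i$ and all $\theta\in\Theta$.
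\item[(G2)] $\op{\widetilde U_\xi}\le rL^2$ whenever $|\xi|\le2L/\sqrt s$.
\item[(G3)] $\big|\int e^{\ii x_a}\,d\mu-e^{-\sigma^2|a|^2/2}\big|\le rL^{p+10}/\sqrt n$ whenever $a$ has at most three nonzero entries and $\norm a_\infty\le2L/\sqrt s$.
\item[(G4)] $\mx E\le L^{p+1}\sqrt{s/n}$ and $\op{PEP}\le\sqrt{\eta s}$.
\item[(G5)] $\displaystyle H:=\sum_{i\ne j}\int_\Theta\frac{s}{s+(x_i-x_j)^2}\,d\mu\le2^{-r}n^2$.
\end{enumerate}
Conditions (G1)--(G3) say that the points resemble independent Gaussian vectors with covariance $\sigma^2I$. Condition (G5) keeps the differences $x_i-x_j$ mostly away from the singularity of $|t|^p$. The configuration $x_1=\dots=x_m=0$ is $0$-good.

Condition (G1) gives $|x_i|^2/n\le L^2+|x_i|^2\mu(\Theta^c)$, so $|x_i|\le2L\sqrt n$ and $\norm{x_i}_2\le2L$. All our integrands will therefore be bounded by $n^C$, and their integrals over $\Theta^c$ will be negligible.

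Put $c=\sigma^2\varphi_1''(0)$, so that $1/C\le c\le C$ for $r\ge1$. Define the antisymmetric matrices $F_1,\dots,F_m$ by
\begin{equation}\label{eq:F}
F_l(i,j)=\int\varphi_s'(x_i-x_j)\,x_l\,d\mu-c(\delta_{li}-\delta_{lj}).
\end{equation}
These measure the side effects of a move in the direction of $x_l$. Let $V_i$ be the operator with rows $\varphi_s'(x_i-x_j)$, $j\le m$. Finally, put $q_1(t)=t$, $q_2(t)=t^2-\sigma^2$, $q_3(t)=t^3$, and let $Q_k$ be the operator with rows $q_k(x_l)$, $l\le m$.

\begin{lem}\label{lem:good}
Every $r$-good configuration satisfies
\[\op{Q_1}\le CL^4,\qquad\op{Q_2}+\op{Q_3}\lesssim1,\qquad\mx{F_l}\lesssim n^{-1/2},\qquad\op{PV_i}\lesssim1.\]
\end{lem}
\begin{proof}
For $|t|\le L$ we have $t=2L\arcsin(\sin(t/2L))$ and $|\sin(t/2L)|\le1/2$. The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$. Truncate this series at degree $\lfloor L^2/2\rfloor$ and take $k$-th powers. For $k\le3$ this gives a trigonometric sum $\sum_\omega\nu_\omega e^{\ii\omega t}$, with $|\omega|\le L$ and $\sum|\nu_\omega|\le(\pi L)^k$, that differs negligibly from $t^k$ on $[-L,L]$. Replacing $t^k$ by this sum has a negligible effect both on integrals against $\mu$ and on Gaussian expectations. Since $\E q_k(\sigma g)=0$, condition (G2) gives $\op{Q_k}\le(\pi L)^krL^2+1$.

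Next, expand $\varphi_s'$ as a Fourier integral, replace $x_l$ by the trigonometric sum, and apply (G3) with $a=\xi(e_i-e_j)+\omega e_l$ and $|\xi|\le L/\sqrt s$. By \eqref{eq:h}, the integral in \eqref{eq:F} differs by $\lesssim n^{-1/2}$ from
\[\E\,\varphi_s'(\sigma g_i-\sigma g_j)\,\sigma g_l=\sigma^2(\delta_{li}-\delta_{lj})\,\E\varphi_s''(\sqrt2\sigma g)=c(\delta_{li}-\delta_{lj}),\]
where $g_1,\dots,g_m$ are independent standard Gaussians.

Finally, $PU_\xi=P\widetilde U_\xi$, and multiplication by $e^{\ii\xi x_i}$ is unitary on $L_2(\mu)$. Hence
\begin{equation}\label{eq:V}
\op{PV_i}\le\int|\xi h_s(\xi)|\,\op{PU_\xi}\,d\xi,
\end{equation}
which is $\lesssim1$ by (G2) and \eqref{eq:h}.
\end{proof}

\subsection{One Round of Corrections}

\begin{lem}\label{lem:round}
If $r<R$ and there is an $r$-good configuration of $m$ points, then there is an $(r+1)$-good configuration of at least $(1-10L^{-2})m$ points.
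\end{lem}
\begin{proof}
Primes mark objects belonging to the next round, except on functions of a real variable, where they denote derivatives. Thus $s'=\lambda s$. Put $\Delta=s-s'$. Let $T=PEP/(2c)$ if $r\ge1$. If $r=0$, then $E=0$ and we take $T=0$. In both cases (G4) gives
\begin{equation}\label{eq:T}
c(T_{ii}+T_{jj}-2T_{ij})=-E_{ij},\qquad\mx T\le CL^{p+1}\sqrt{s/n},\qquad\op T\le C\sqrt{\eta s}.
\end{equation}
The columns $T_l$ of $T$ have length $\lesssim\eta\sqrt s$.

Fix a smooth nondecreasing function $\psi_0$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $\psi(t)=1-K\psi_0(t-2\sqrt{\log L})$, with $K$ chosen so that $\E\psi(g)=0$. Standard Gaussian tail estimates give
\[\Pr(\psi(g)\ne1)\le L^{-2},\qquad\norm\psi_\infty+\norm{\psi'}_\infty\le CL^3.\]
Let $\kappa_k=\E\psi(g)^k$ and $\Gamma=\Delta I-\kappa_2\sigma^2T^2$. By \eqref{eq:T}, we have $\frac12\Delta I\preceq\Gamma\preceq\Delta I$.

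Take independent standard Gaussian numbers $g_1,\dots,g_m$ and standard Gaussian vectors $y_1,\dots,y_m\in\R^n$. Set $\zeta_l=\psi(g_l)$ and
\begin{equation}\label{eq:move}
x_i'=x_i+\sum_lT_{il}\zeta_lx_l+\sum_l(\Gamma^{1/2})_{il}\,y_l.
\end{equation}
At the end we keep the points $x_i'$ with $\zeta_i=1$. Until then we work with all $m$ of them. Define a symmetric matrix $Z$ with zero diagonal by
\[Z_{ij}=\int\big(\varphi_{s'}(x_i'-x_j')-\varphi_s(x_i-x_j)\big)d\mu-c\sum_l\zeta_l(T_{il}-T_{jl})(\delta_{li}-\delta_{lj})\qquad(i\ne j).\]
By the identity in \eqref{eq:T},
\begin{equation}\label{eq:survive}
E'_{ij}=Z_{ij}\qquad\text{whenever }\zeta_i=\zeta_j=1.
\end{equation}

Write $[\,\cdot\,]$ for $[\,\cdot\,]_q$ with $q=2\lceil L\rceil$. Outside an event of negligible probability, a random quantity $Y$ is at most $L^{1/4}[Y]$. Also, the maximum of at most $n^3$ quantities $Y_k$ satisfies $[\max_k|Y_k|]\le C\max_k[Y_k]$. When applying Lemma~\ref{lem:poincare}, we treat the derivatives in the $g_l$ and in the $y_l$ separately. The latter contribute at most $\sqrt s$ times the value of $S$ on the derivatives with respect to the coordinates $x'_{ik}$, because $\op\Gamma\le s$.

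\step{1}{Characteristic functions}
For $a\in\R^m$ put $d=Ta$. From \eqref{eq:move}, at every point $\theta$,
\begin{equation}\label{eq:char}
\E e^{\ii x_a'}=e^{\ii x_a}e^{-\Delta|a|^2/2}\,\Pi_a,\qquad\Pi_a=\prod_le^{\kappa_2\sigma^2d_l^2/2}\,\E e^{\ii\zeta_ld_lx_l}.
\end{equation}
Also $|\E e^{\ii x_a'}|\le e^{-\Delta|a|^2/4}$, which is negligible when $|a|>L/\sqrt s$.

Suppose that $\norm a_1\le6L/\sqrt s$, and put $\tau=\norm a_1\sqrt{s/n}$. Then $\norm d_\infty\lesssim\tau\lesssim n^{-1/2}$. In particular $|\Pi_a|\le2$ everywhere. On $\Theta$, Taylor's formula shows that $\log\Pi_a$ differs by $\lesssim m\tau^4$ from
\[Y_a=-\frac{\kappa_2}2\sum_ld_l^2\,q_2(x_l)-\frac{\ii\kappa_3}6\sum_ld_l^3\,q_3(x_l).\]
On $\Theta$ we have $Y_a\lesssim m\tau^2\lesssim\eta^2$. Lemma~\ref{lem:good} gives $\norm{Y_a}_2\lesssim\sqrt m\,\tau^2$. Exponentiating, we get
\begin{equation}\label{eq:Pi}
\norm{\Pi_a-1}_{L_2(\Theta)}\lesssim\sqrt m\,\tau^2\lesssim\frac{\eta}{\sqrt n},\qquad\norm{\Pi_a-1-Y_a}_{L_1(\Theta)}\lesssim m\tau^4.
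\end{equation}

\step{2}{Conditions (G2) and (G3)}
Let $f$ be a smooth Lipschitz function and let $w\in L_2(\mu)$ be fixed. The gradient of $\int f(x_a')w\,d\mu$ in the $y_l$ has length at most $\norm{f'}_\infty\norm w_2|a|\sqrt{s/n}$, by \eqref{eq:bessel}. Its derivative in $g_l$ is $\psi'(g_l)d_l\int f'(x_a')wx_l\,d\mu$. By \eqref{eq:T} and the bound on $Q_1$, the whole gradient has length at most
\begin{equation}\label{eq:lip}
CL^{p+8}\norm{f'}_\infty\norm w_2\norm a_1\sqrt{s/n}.
\end{equation}

Let $a$ be as in (G3) for round $r+1$. By Lemma~\ref{lem:poincare} and \eqref{eq:lip}, outside an event of negligible probability, $\int e^{\ii x_a'}d\mu$ is within $\frac12L^{p+10}/\sqrt n$ of its mean. If $\norm a_\infty\le2L/\sqrt s$, then \eqref{eq:char}, \eqref{eq:Pi} and (G3) show that this mean is within $(rL^{p+10}+1)/\sqrt n$ of $e^{-\sigma'^2|a|^2/2}$. Otherwise both of these numbers are negligible.

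Now let $|\xi|\le2L/\sqrt{s'}$. If $|\xi|\le2L/\sqrt s$, then \eqref{eq:char} and \eqref{eq:Pi} give
\[\op{\E\widetilde U_\xi'}\le\op{\widetilde U_\xi}+\sqrt m\max_i\norm{\Pi_{\xi e_i}-1}_2\le rL^2+1.\]
Otherwise $\E\widetilde U'_\xi$ is negligible.

The derivative of $U_\xi'$ in $x'_{ik}$ has a single nonzero row, namely $\ii\xi e^{\ii\xi x_i'}\theta_k$. The two sums in the definition of $S$ have norms $\xi^2$ and, by \eqref{eq:bessel}, at most $\xi^2m/n$. So the $y_l$ contribute at most $|\xi|\sqrt s\le CL$.

The derivative in $g_l$ is $\ii\xi\psi'(g_l)\diag(T_l)U_\xi'M_l$, where $M_l$ is multiplication by $x_l$. Split $U_\xi'$ into $\widetilde U_\xi'$ and an operator with constant rows. Summing squared norms over $l$, the first part contributes $\lesssim|\xi|\eta\sqrt s\,(1+\op{\widetilde U_\xi'})$. The second part is a rank-one family, and by \eqref{eq:rankone} it contributes $\lesssim|\xi|\op T\op{Q_1}\lesssim\sqrt\eta$. Lemma~\ref{lem:poincare} with exponent $2q$ now gives
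\[[U_\xi'-\E U_\xi']_{2q}\le CL^{3/2}+L^C\sqrt\eta\,\big(1+rL^2+[U_\xi'-\E U_\xi']_{2q}\big),\]
and therefore
\begin{equation}\label{eq:U}
[U_\xi'-\E U_\xi']_{2q}\le CL^{3/2}.
\end{equation}
So $\op{\widetilde U'_\xi}\le rL^2+1+\frac12L^2$ outside an event of negligible probability.

Once (G1) holds for the new points, the quantities in (G2) and (G3) are $n^2$-Lipschitz in $\xi$ and $a$. The bounds just obtained have room to spare, so a union bound over nets of size $n^C$ gives (G2) and (G3) for all $\xi$ and $a$.

\step{3}{The mean of $Z$}
Write $u_i=e^{\ii\xi x_i}$. Since $\E\zeta_l=0$, formula \eqref{eq:char} gives
\[\E Z_{ij}=\int h_s(\xi)\int u_i\overline{u_j}\,\big(\Pi_{\xi(e_i-e_j)}-1\big)\,d\mu\,d\xi.\]
This also holds for $i=j$. Up to negligible errors, we may restrict to $|\xi|\le L/\sqrt s$ and $\theta\in\Theta$. Here $\tau^2\le4\xi^2s/n$, so \eqref{eq:h} and \eqref{eq:Pi} yield
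\begin{equation}\label{eq:meanmax}
\mx{\E Z}\lesssim\eta\sqrt{s/n}.
\end{equation}

For the operator norm, replace $\Pi-1$ by $Y$. By \eqref{eq:h} and \eqref{eq:Pi}, this changes each entry by $\lesssim\eta^2\sqrt s/n$, and hence changes the operator norm by $\lesssim\eta^4\sqrt s$. Now expand $d_l^k=\xi^k(T_{il}-T_{jl})^k$ for $k=2,3$. It remains to bound $PMP$ for the matrices
\[M_{ij}=\sum_lT_{il}^\alpha T_{jl}^\beta\int_\Theta u_i\overline{u_j}\,q_k(x_l)\,d\mu,\qquad\alpha+\beta=k.\]
Write $u_i=e^{-\sigma^2\xi^2/2}+\tilde u_i$, and split $M$ into four terms accordingly.
\begin{itemize}
\item In the term with $\tilde u_i\overline{\tilde u_j}$, each $l$ contributes a matrix of norm $\lesssim\mx T^k\op{\widetilde U_\xi}^2$. The total is $\lesssim\eta^2s^{k/2}$.
\item The term with $\overline{\tilde u_j}$ alone does not depend on $i$ when $\alpha=0$, so $P$ annihilates it. When $\alpha\ge1$, it is a bounded multiple of $T^{\circ\alpha}(T^{\circ\beta}\circ G)^{\mathsf T}$, where $G_{jl}=\int_\Theta\overline{\tilde u_j}\,q_k(x_l)\,d\mu$. We have $\op G\le\op{\widetilde U_\xi}\op{Q_k}\lesssim1$, so Schur's inequality bounds this term by $\lesssim\op T^k$. The term with $\tilde u_i$ alone is symmetric to this one.
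\item The term with two constants is annihilated unless $\alpha,\beta\ge1$. In that case it is $T^{\circ\alpha}DT^{\circ\beta}$ for a diagonal matrix $D$ with entries $\lesssim1$, so its norm is $\lesssim\op T^k$.
\end{itemize}
Thus $|\xi|^k\op{PMP}\lesssim\eta(|\xi|\sqrt s)^k\lesssim\eta s\xi^2$. Integrating against $|h_s|$ gives
\begin{equation}\label{eq:meanop}
\op{P(\E Z)P}\lesssim\eta\sqrt s.
\end{equation}

\step{4}{The fluctuations of $Z$}
Define antisymmetric matrices $\widehat F_l$ by
\[\widehat F_l(i,j)=\int\varphi_{s'}'(x_i'-x_j')\,x_l\,d\mu-c(\delta_{li}-\delta_{lj}),\]
with the old $x_l$ and the old $c$. By \eqref{eq:char}, \eqref{eq:Pi} and \eqref{eq:h}, we have $\mx{\E\widehat F_l-F_l}\lesssim n^{-1/2}$. Apply \eqref{eq:lip} with $f=\varphi'_{s'}$ and $w=x_l$. Together with Lemmas~\ref{lem:poincare} and~\ref{lem:good}, this gives
\begin{equation}\label{eq:Fhat}
\big[\max_l\mx{\widehat F_l}\big]\lesssim n^{-1/2}.
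\end{equation}
Put $\Omega=1+\int|\xi h_{s'}(\xi)|\,(1+\op{PU_\xi'})^2\,d\xi$. By \eqref{eq:U} and Minkowski's inequality, $[\Omega]\lesssim1$. Expanding $\varphi'_{s'}$ as in \eqref{eq:V}, and noting that double centering removes the Kronecker terms, we find
\begin{equation}\label{eq:Omega}
\op{PV_i'}\le\Omega,\qquad\op{P\widehat F_lP}\lesssim\Omega.
\end{equation}

The derivatives of $Z$ are
\[\frac{\partial Z_{ij}}{\partial g_l}=\psi'(g_l)(T_{il}-T_{jl})\widehat F_l(i,j),\qquad\frac{\partial Z}{\partial x'_{ik}}=e_ib_{ik}^{\mathsf T}+b_{ik}e_i^{\mathsf T},\]
where $b_{ik}$ is the image under $V_i'$ of the function $\theta\mapsto\theta_k$.

Consider first a single entry $Z_{ij}$. Its gradient in the $y_l$ has length at most $CL^{p-1}\sqrt{s/n}$. By \eqref{eq:Fhat}, the length of its gradient in the $g_l$ has moment norm $[\,\cdot\,]\lesssim\eta\sqrt{s/n}$. Lemma~\ref{lem:poincare} and \eqref{eq:meanmax} give
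\begin{equation}\label{eq:Zmax}
\big[\mx Z\big]\le CL^{p-1/2}\sqrt{s/n}.
\end{equation}

Now consider $PZP$. By \eqref{eq:bessel} and \eqref{eq:Omega}, for every $i$ and every unit vector $a$,
\[\sum_k|Pb_{ik}|^2\le\frac mn\norm{\varphi'_{s'}}_\infty^2,\qquad\sum_{j,k}\langle Pb_{jk},a\rangle^2\le\frac mn\Omega^2.\]
So the $y_l$ contribute $\lesssim\eta\sqrt s\,\Omega$ to $S$.

For the $g_l$, put $f_l=\frac1m\widehat F_l^{\mathsf T}\one$. Antisymmetry gives $f_l\perp\one$ and $\widehat F_l=P\widehat F_lP+\one f_l^{\mathsf T}-f_l\one^{\mathsf T}$. Hence $P(\partial Z/\partial g_l)P$ is $\psi'(g_l)$ times the sum of
\[P\diag(T_l)P\widehat F_lP+PT_lf_l^{\mathsf T}\]
and its transpose. Summing squared norms over $l$, the first term contributes $\lesssim\eta\sqrt s\,\Omega$ to $S$. For the second, note that $[\max_l|f_l|]\lesssim\eta$ by \eqref{eq:Fhat}. The matrix with columns $f_l$ is $\frac1m\sum_iPV_i'Q_1^*+cP$, which has norm $\lesssim\Omega$. So by the first inequality in \eqref{eq:rankone}, the second term contributes
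\[\lesssim\op T\max_l|f_l|+\eta\sqrt s\,\Omega.\]
Lemma~\ref{lem:poincare} and \eqref{eq:meanop} now give $[PZP]\lesssim\eta\sqrt s$. With \eqref{eq:Zmax}, we conclude that outside an event of negligible probability,
\begin{equation}\label{eq:Zfinal}
\mx Z\le L^{p+1}\sqrt{s'/n},\qquad\op{PZP}\le\sqrt{\eta s'}.
\end{equation}

\step{5}{Conditions (G1) and (G5), and the deletion}
Fix $\theta\in\Theta$. The increment $x_i'(\theta)-x_i(\theta)$ has mean zero and is a $\sqrt{2s}$-Lipschitz function of the Gaussian variables. Its absolute value therefore exceeds $L\sqrt s/4$ with probability at most $2e^{-L^2/64}$. Let $\Theta'$ consist of those $\theta\in\Theta$ for which this happens for no $i$. By Markov's inequality, $\mu(\Theta\setminus\Theta')\le e^{-L^{3/2}}$ with probability $1-o(1)$. Since $\sqrt{s'}\le\sqrt s/2$, this gives (G1).

For (G5), fix $\theta\in\Theta$ and $i\ne j$, and let $z$ and $z'$ be the old and new values of $(x_i-x_j)(\theta)$. In this paragraph $C$ is absolute and independent of $\lambda$. We have $\E(z'-z)^4\le Cs^2$. Also, $z'$ has an independent Gaussian summand of variance at least $\Delta$, so its density is at most $C/\sqrt s$. Thus $\rho=s'/(s'+z'^2)$ satisfies $\E\rho^2\le\E\rho\le C\sqrt\lambda$. If $z^2>s$, we split according to whether $|z'-z|\le|z|/2$ and apply Cauchy--Schwarz to get
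\[\E\rho\le\frac{4s'}{z^2}+(\E\rho^2)^{1/2}\Big(\frac{16\,\E(z'-z)^4}{z^4}\Big)^{1/2}\le C\lambda^{1/4}\frac s{z^2}.\]
So for every $z$ we have $\E\rho\le C\lambda^{1/4}s/(s+z^2)$. Fix $\lambda$ so that $C\lambda^{1/4}\le1/20$. Then $H'\le H/2$ with probability at least $9/10$.

Finally, with probability at least $9/10$, at most $10m/L^2$ indices have $\zeta_i\ne1$. Choose an outcome for which all the above events hold, and delete these indices. Conditions (G1), (G2), (G3) and (G5) pass to subsets. Condition (G4) follows from \eqref{eq:survive} and \eqref{eq:Zfinal}, because a vector with sum zero on the surviving indices extends by zeros to a vector with sum zero.
\end{proof}

\subsection{The Final Correction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat large $n$. Start with $\lfloor\eta^2n\rfloor$ copies of the origin and apply Lemma~\ref{lem:round} $R$ times. We obtain an $R$-good configuration with $m\ge\eta^2n/2$. It has $\sqrt s\le2^{-R}\le n^{-14}$ and $H\le n^{-12}$.

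We first pass to a subset on which the linearized problem is well conditioned. Let $F^{(i)}$ be the matrix whose $(j,l)$ entry is $F_l(i,j)$. Then $PF^{(i)}=PV_iQ_1^*+cP$. By Lemma~\ref{lem:good}, this matrix has norm $\lesssim1$ and its rows have length $\lesssim\eta$. Let $J$ contain each index independently with probability $\eta$. Apply Lemma~\ref{lem:chernoff} to the outer squares of the selected rows. With probability $1-o(1)$, for every $i$, the submatrix of $PF^{(i)}$ formed by the rows in $J$ has squared norm $\lesssim\eta$. We can therefore fix $J$ with $|J|\ge\eta m/2$ such that
\begin{equation}\label{eq:restricted}
|(F^{(i)})^{\mathsf T}a|\le\frac c2|a|\qquad\text{for all $i$ and all $a\perp\one$ supported on $J$.}
\end{equation}

For a matrix $B\in\R^{J\times m}$, put $v_i=\sum_lB_{il}x_l$ and
\[\mathcal L(B)_{ij}=\int\varphi_s'(x_i-x_j)(v_i-v_j)\,d\mu\qquad(i,j\in J).\]
This defines a linear map into the symmetric $J\times J$ matrices with zero diagonal. Let $W$ be such a matrix, with rows $W_i$, and put $a=W_i-(\sum_jW_{ij})e_i$. Then $a\perp\one$ and $|a|\ge|W_i|$. By \eqref{eq:F}, and since $F_l(i,i)=0$, the $i$-th row of $\mathcal L^*W$ is $2\big((F^{(i)})^{\mathsf T}a-ca\big)$. So \eqref{eq:restricted} gives $\norm{\mathcal L^*W}_F\ge c\norm W_F$. Hence $\mathcal L$ has a linear right inverse $\mathcal L^+$ of norm at most $1/c$.

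Next we bound the nonlinear remainder on the ball $\norm B_F\le n^2\sqrt s$. Fix $i\ne j$ in $J$, and write $z=x_i-x_j$ and $v=v_i-v_j$. On $\Theta$ we have $|z|\le2L$ and $|v|\le n^3\sqrt s\le1$. There $|z+v|^p=\varphi(z+v)$, which differs from $\varphi_s(z+v)$ by $\lesssim\sqrt s$.

We have $\varphi'\lesssim1$, and $\varphi''(t)\lesssim1/|t|$ for $t\ne0$. It follows that $\varphi'(t)-\varphi'(z)\lesssim\min\{1,|t-z|/|z|\}$ for $t,z\ne0$. Averaging and integrating this bound, we get on $\Theta$
\[\varphi_s(z+v)-\varphi_s(z)-\varphi_s'(z)v\lesssim|v|\min\Big\{1,\frac{n^3\sqrt s}{|z|}\Big\}\lesssim n^6\sqrt s\,\Big(\frac s{s+z^2}\Big)^{1/2}.\]
By Cauchy--Schwarz, the integral of the last expression over $\Theta$ is at most $n^6\sqrt{sH}\le\sqrt s$. The set $\Theta^c$ contributes negligibly, and $E_{ij}\lesssim\sqrt s$ by (G4). Therefore
\[\norm{(x_i+v_i)-(x_j+v_j)}^p=\varphi_1(0)+\mathcal L(B)_{ij}+N(B)_{ij}\qquad(i\ne j),\]
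where $N(B)$ is symmetric with zero diagonal, depends continuously on $B$, and has entries $\lesssim\sqrt s$.

Since $\norm{\mathcal L^+N(B)}_F\lesssim m\sqrt s$, the map $B\mapsto-\mathcal L^+N(B)$ sends the ball into itself. By Brouwer's theorem it has a fixed point, at which $\mathcal L(B)+N(B)=0$. The points $x_i+v_i$, $i\in J$, then have all mutual distances equal to $\varphi_1(0)^{1/p}>0$. Their number is at least $\eta^3n/4=n/(4(\log n)^{3A})$.
\end{proof}

\section{Exact size of equilateral sets for $2\le p\le4$}\label{sec:exact}

In this range a single inequality gives both bounds. It forces equilateral sets to be affinely independent, and it also supplies the boundary condition for a fixed point argument. The underlying positivity on the real line is classical and is the one used in \cite{GXZ}. Affine relations also control the degenerate simplices in Yang's argument in dimension five \cite{Yang}.

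\begin{lem}\label{lem:sign}
Let $2\le p\le4$ and $x_1,\dots,x_m\in L_p$. If $\sum_ia_i=0$ and $\sum_ia_ix_i=0$, then
\[\sum_{i,j}a_ia_j\norm{x_i-x_j}^p\ge0.\]
\end{lem}
\begin{proof}
It is enough to prove this for real numbers $x_i$ and then integrate. By continuity we may take $2<p<4$. By scaling, there is $\gamma_p>0$ such that
\[|t|^p=\gamma_p\int_0^\infty\Big(\cos\xi t-1+\frac{\xi^2t^2}2\Big)\frac{d\xi}{\xi^{p+1}}.\]
The hypotheses give $\sum a_ia_j=\sum a_ia_j(x_i-x_j)^2=0$. So the sum in question equals
\[\gamma_p\int_0^\infty\Big|\sum_ja_je^{\ii\xi x_j}\Big|^2\frac{d\xi}{\xi^{p+1}}\ge0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For an equilateral set with distance $1$ and any $a\perp\one$, the sum in Lemma~\ref{lem:sign} equals $-|a|^2$. So the set has no nontrivial affine relation, and $e(X)\le n+1$.

For the lower bound, identify $X$ linearly with $V=\one^\perp\subseteq\R^{n+1}$. Let $\mathcal C$ be the compact convex set of positive semidefinite operators on $V$ with trace $1$. For $M\in\mathcal C$, put
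\[x_i=MPe_i,\qquad D_{ij}=\norm{x_i-x_j}^p,\qquad K(M)=-PDP|_V.\]
The $x_i$ are not all equal, so $\tr K(M)=\frac1{n+1}\sum_{i,j}D_{ij}>0$. If $a\in\ker M$, then $\sum_ia_ix_i=0$, and Lemma~\ref{lem:sign} gives $\langle K(M)a,a\rangle\le0$.

Let $\pi$ be the nearest point map onto $\mathcal C$ for the Frobenius norm. By Brouwer's theorem, $M=\pi(M-K(M))$ for some $M\in\mathcal C$. Write $K=K(M)$. The fixed point equation says that $M$ minimizes $M'\mapsto\tr(KM')$ over $\mathcal C$. Hence the range of $M$ lies in the eigenspace of the least eigenvalue $\lambda_0$ of $K$.

Suppose that $\ker M\ne0$. Then $\lambda_0\le0$, so the quadratic form of $K$ is nonpositive both on the kernel and on the range of $M$. These subspaces are orthogonal complements, so $\tr K\le0$, a contradiction. Thus $M$ is invertible and $K=\lambda_0I$, with $\lambda_0>0$. For $i\ne j$ we get
\[2D_{ij}=\langle K(e_i-e_j),e_i-e_j\rangle=2\lambda_0,\]
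so $x_1,\dots,x_{n+1}$ is an equilateral set.
\end{proof}

\end{document}
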